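\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage{geometry}
\newcommand{\nm}[1]{\|#1\|_{\infty}}
\newcommand{\SPoA}{\mathrm{SPoA}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Below $2^k$: the price of lookahead in sequential scheduling games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a sequential scheduling game, $n$ jobs choose among $m$ unrelated machines one after another, and a job with \emph{$k$-lookahead} plans its move against the next $k$ jobs. The known general upper bounds on the sequential price of anarchy (SPoA) double with each player foreseen: $O(2^k\min\{mk,n\})$ for $k$-lookahead and $2^n$ for perfect rationality. We show that this doubling cannot be sustained on any number of machines.

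More precisely, we prove $\SPoA=O(\min\{m,n\}\cdot1.62^k)$ for $m$ machines and $\SPoA=O(k\,2^{k/2})$ for two machines. For perfectly rational players the bounds become $O(1.62^n)$ and $O(2^{n/2})$. For $1$-lookahead the SPoA is exactly $m$. A lower bound shows that $\SPoA=\min\{m,n\}\cdot2^{\Theta(k)}$ for all $m\ge2$ and $1\le k<n$. In particular, the $O(k^2)$ bound previously stated for two machines fails under worst-case tie-breaking.
\end{abstract}

\section{Introduction}

Foresight helps an individual player, but it can harm a system. \citet{ChenXu} made this observation quantitative for scheduling games by bounding the inefficiency of the outcome in terms of the number of successors that each player can foresee. Their general bound, like the earlier bounds for fully rational players, loses a factor of two per foreseen player. This paper shows that the true loss is exponentially smaller.

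\paragraph{Sequential scheduling game (on unrelated machines).}
Jobs $1,\dots,n$ pick machines in this order. Job $j$ adds $p_{i,j}$ to the load of the machine $i$ that it picks, and it pays the final load of that machine. Perfectly rational jobs play a \emph{subgame-perfect equilibrium} (SPE). A job with $k$-lookahead runs backward induction as though the game ended $k$ jobs after itself. Thus $k=0$ is the online greedy rule and $k=n-1$ is perfect rationality.

\paragraph{Price of anarchy and the doubling barrier.}
The \emph{sequential price of anarchy} (SPoA) of \citet{Leme} is the worst ratio between the makespan of an outcome and the optimal makespan. For perfect rationality they proved $\SPoA=O(m2^n)$, and \citet{Bilo15} refined this to $2^n$. For $k$-lookahead, the main theorem of \citet{ChenXu} states the bounds $O(2^k\min\{mk,n\})$ for $m$ machines and $O(k^2)$ for two.

The factor two has a simple source. A job may accept a load as high as the one that its successors would create on its fastest machine, and the successors may then raise the makespan by the same amount again. To repeat this, however, several machines must follow the makespan closely through exponentially many values. The load of a machine is a subset sum of processing times, and different machines receive disjoint sets of jobs. We show that there are too few jobs to do this at rate two.

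\paragraph{Our contributions.}
The results are as follows (see also Table~\ref{tab:results}).
\begin{enumerate}
\item For $1$-lookahead the SPoA is exactly $m$ (Section~\ref{sec:one}). \citet{ChenXu} proved this for $m=2$ and obtained $O(m)$ in general.
\item For two machines, $\SPoA=O(k\,2^{k/2})$ (Section~\ref{sec:two}).
\item Our main result is $\SPoA=O(\min\{m,n\}\cdot1.62^k)$ for every number of machines (Section~\ref{sec:many}). It also lowers the $2^n$ bound for perfect rationality to $O(1.62^n)$.
\item With sufficiently many jobs, $\SPoA=\Omega(m\,2^{k/8})$ for every $m\ge2$ (Section~\ref{sec:lower}). So the upper bounds have the right form, linear in $m$ and exponential in $k$. We do not determine the exact base of the exponential.
\end{enumerate}
The last item corrects the literature. The $O(k^2)$ bound of \citet{ChenXu} is derived from a bound of $2(n-1)$ for perfectly rational players on two machines, stated by \citet{CGMMP}. Neither bound holds for worst-case equilibria: our construction has ratio $128$ with $54$ jobs. The construction uses adversarial tie-breaking, as does the lower bound of \citet{CGMMP}. Our upper bounds hold however ties are broken.

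\begin{table}[tb]
\centering
\caption{Bounds on the SPoA. Those proved here are marked with ``$*$''. Exact values and lower bounds assume sufficiently many jobs.}
\label{tab:results}
\begin{tabular}{c|c|c}
\hline
 & $2$ machines & $m$ machines\\
\hline
Online greedy ($0$-lookahead) & $2$ & $m$\\
$1$-lookahead & $2$ & $m$ $^*$\\
$k$-lookahead, upper bound & $O(k\,2^{k/2})$ $^*$ & $O(\min\{m,n\}\cdot1.62^k)$ $^*$\\
$k$-lookahead, lower bound & $\Omega(2^{k/8})$ $^*$ & $\Omega(m\,2^{k/8})$ $^*$\\
Perfect rationality, upper bound & $O(2^{n/2})$ $^*$ & $O(1.62^n)$ $^*$\\
\hline
\end{tabular}
\end{table}

\paragraph{Further related work.}
For perfect rationality, \citet{Bilo15} gave a lower bound of $2^{\Omega(\sqrt n)}$ with a growing number of machines. On two machines, \citet{Hassin} gave a lower bound of $3$, and \citet{CGMMP} raised it to $\Omega(n)$. Lookahead in other games is studied by \citet{Mirrokni}, \citet{Bilo17} and \citet{Groenland}.

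We use three earlier ideas. Measuring the increase of the makespan over arbitrary initial loads, and comparing a job's move with a move to its fastest machine, comes from \citet{Leme}. Summing these increases over lookahead windows is the method of \citet[Lemma~2]{ChenXu}. Passing a high load from one machine to the next follows the classical bad example for online greedy; see \citet{Aspnes}.

\section{Preliminaries}

\paragraph{Sequential scheduling game on unrelated machines.}
Write $[a:b]=\{a,\dots,b\}$ and $[b]=[1:b]$. A game consists of jobs $[n]$, machines $[m]$, processing times $p_{i,j}\ge0$ and a vector $\bD$ of initial loads. A \emph{node} of depth $d$ is an assignment of the first $d$ jobs. An SPE prescribes a move at every node of depth less than $n$. This move minimizes the final load of the machine chosen by the moving job, given the prescribed moves of its successors. Ties may be resolved differently at different nodes.

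\paragraph{Players with $k$-lookahead.}
Let $\bD(j)$ be the load vector after the first $j$ jobs have moved, with $\bD(0)=\mathbf 0$. The \emph{window} of job $j$ is the game with jobs $[j:\min\{j+k,n\}]$ and initial loads $\bD(j-1)$. A schedule is a \emph{$k$-lookahead outcome} if every job makes its move in some SPE of its window.

\paragraph{Inefficiency of equilibria.}
The SPoA is the supremum of $\nm{\bD(n)}/OPT$ over all instances and all $k$-lookahead outcomes, where $OPT$ is the optimal makespan. Let $p_j=\min_i p_{i,j}$ and $P=\sum_j p_j$. A schedule uses at most $\min\{m,n\}$ machines, so
\begin{equation}\label{eq:opt}
OPT\ge P/\min\{m,n\}.
\end{equation}

\paragraph{Additional notation.}
For each job $j$ fix a machine $h_j$ with $p_{h_j,j}=p_j$, called its \emph{home}. Given an SPE and a node $v$, let $\bL(v)$ be the load vector at $v$. The \emph{equilibrium path} from $v$ follows the prescribed moves, and $\bF(v)$ is the load vector at its end. We abbreviate $\bF=\bF(\mathrm{root})$. Suppose that job $j$ moves at $u$ and pays $c$ on the equilibrium path from $u$. If $u'$ is the child of $u$ in which $j$ is \emph{sent home}, then the equilibrium condition gives
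\begin{equation}\label{eq:dev}
F_{h_j}(u')\ge c.
\end{equation}
Let $\lambda_m(n)$ be the least number such that
\[
\nm{\bF}-\nm{\bD}\le\lambda_m(n)\,P
\]
for every SPE of every game with $m$ machines and at most $n$ jobs. Put $\lambda(n)=\sup_m\lambda_m(n)$.

\section{Players with 1-lookahead on $m$ unrelated machines}\label{sec:one}

We begin by extending Lemma~1 of \citet{ChenXu} from two machines to any number.

\begin{lemma}\label{lem:one}
Every $1$-lookahead outcome has makespan at most $P$.
\end{lemma}
\begin{proof}
For $0\le j<n$ let
\[
\Phi(j)=\max\bigl\{\nm{\bD(j)},\ \min_i\,(D_i(j)+p_{i,j+1})\bigr\}.
\]
Then $\Phi(0)=p_1$, and $\Phi(n-1)$ is the final makespan because the last job is greedy. It suffices to prove $\Phi(j)\le\Phi(j-1)+p_{j+1}$ for $1\le j<n$.

Let job $j$ choose machine $e$. If $D_e(j)\le\Phi(j-1)$, then $\nm{\bD(j)}\le\Phi(j-1)$, and the inequality follows by considering the home of job $j+1$.

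Otherwise, let $g$ minimize $D_i(j-1)+p_{i,j}$. Placing $j$ on $g$ would leave all loads at most $\Phi(j-1)$, so $g\ne e$. The cost $c$ that $j$ anticipates on $g$ satisfies $c\ge D_e(j)>\Phi(j-1)$. Hence $j$ expects job $j+1$ to join it on $g$. Since job $j+1$ could go home instead,
\[
c=D_g(j-1)+p_{g,j}+p_{g,j+1}\le\Phi(j-1)+p_{j+1}.
\]
Now $\nm{\bD(j)}=D_e(j)\le c$ and $D_g(j)+p_{g,j+1}\le c$, so $\Phi(j)\le c$.
\qed
\end{proof}

\begin{theorem}
For $m\ge2$ unrelated machines and players with $1$-lookahead, $\SPoA=m$.
\end{theorem}
\begin{proof}
The upper bound follows from Lemma~\ref{lem:one} and \eqref{eq:opt}. The lower bound is the case $k=1$ of Theorem~\ref{thm:lower} below.
\qed
\end{proof}

\section{Players with $k$-lookahead on two unrelated machines}\label{sec:two}

The first lemma, valid for every $m$, reduces $k$-lookahead to perfect rationality.

\begin{lemma}\label{lem:window}
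With $k$-lookahead, $\SPoA\le\min\{m,n\}\,(k+1)\,\lambda_m(k+1)$.
\end{lemma}
\begin{proof}
The loads $\bD(j)$ occur on an equilibrium path of the window of job $j$. Therefore $\nm{\bD(j)}-\nm{\bD(j-1)}$ is at most $\lambda_m(k+1)$ times the sum of $p_\ell$ over the jobs $\ell$ in that window. Each job lies in at most $k+1$ windows. Sum over $j$ and use \eqref{eq:opt}.
\qed
\end{proof}

Next we show that the makespan cannot cross a long interval unless machine~2 can have a load inside that interval.

\begin{lemma}\label{lem:gap}
Fix an SPE of a game on two machines, and let $\nm{\bD}\le\alpha<\beta\le\nm{\bF}$. If no schedule gives machine~2 a load in $(\alpha,\beta)$, then $\beta-\alpha\le P$.
\end{lemma}
\begin{proof}
We construct a path $u_0,\dots,u_n$ from the root such that
\[
\nm{\bL(u_j)}\le\alpha+p_1+\dots+p_j\qquad\text{and}\qquad\nm{\bF(u_j)}\ge\beta.
\]
At the leaf $u_n$, these inequalities give the lemma. They hold at the root.

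Suppose that the equilibrium move of job $j$ at $u_{j-1}$ is machine $e$, with cost $c$. If $c\le\alpha$ or $e=h_j$, follow this move; both inequalities are preserved. Otherwise send $j$ home. This preserves the first inequality, and \eqref{eq:dev} gives $F_{h_j}(u_j)\ge c>\alpha$. One of $e$ and $h_j$ is machine~2, so one of the numbers $c$ and $F_{h_j}(u_j)$ is a final load of machine~2. That number exceeds $\alpha$ and is therefore at least $\beta$. In both cases $F_{h_j}(u_j)\ge\beta$.
\qed
\end{proof}

\begin{theorem}\label{thm:two}
We have $\lambda_2(n)\le2^{\lfloor n/2\rfloor+1}+1$. Consequently, on two unrelated machines the SPoA is $O(k\,2^{k/2})$ for $k$-lookahead with $k\ge1$, and $O(2^{n/2})$ for perfect rationality.
\end{theorem}
\begin{proof}
Name the machines so that at most $n/2$ jobs have home~1. The other jobs add at most $P$ to machine~2. Hence all possible loads of machine~2 lie in at most $2^{\lfloor n/2\rfloor}$ closed intervals of length $P$. Removing them from $[\nm{\bD},\nm{\bF}]$ leaves at most $2^{\lfloor n/2\rfloor}+1$ intervals, each of length at most $P$ by Lemma~\ref{lem:gap}. This bounds $\lambda_2(n)$. The consequences follow from Lemma~\ref{lem:window} and \eqref{eq:opt}.
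\qed
\end{proof}

\section{Players with $k$-lookahead on $m$ unrelated machines}\label{sec:many}

Throughout this section we fix a game with $n$ jobs and an SPE. We will cover the interval $(\nm{\bD},\nm{\bF}]$ by shorter intervals indexed by sets of jobs. To keep the count independent of $m$, we first show that all but $n^2$ machines can take only a few loads.

\begin{lemma}\label{lem:few}
There are a set $U$ of at most $n^2$ machines and numbers $c_1,\dots,c_n$ with the following property. At any node, if the equilibrium move of job $j$ adds positive load to a machine outside $U$, then it brings the load of that machine to exactly $c_j$.
\end{lemma}
\begin{proof}
We build sets $\emptyset=U_{n+1}\subseteq U_n\subseteq\dots\subseteq U_1=U$ by backward induction, maintaining the following statement.
\begin{quote}
$(*)$ If an equilibrium move of job $j$ adds positive load to $i\notin U_j$, then $i$ has load $D_i$ before the move, and $D_i+p_{i,j}=c_j$.
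\end{quote}
Among the machines $i\notin U_{j+1}$ with $p_{i,j}>0$, select $n$ with the smallest values of $D_i+p_{i,j}$, or all of them if there are fewer. Add them to $U_{j+1}$ to obtain $U_j$. Let $c_j$ be the largest selected value, or $0$ if there is none.

Suppose that at a node $u$ job $j$ chooses $i\notin U_j$ with $p_{i,j}>0$. Then $n$ machines were selected, and one of them, say $i'$, has received no earlier job. If $j$ deviates to $i'$, the load of $i'$ exceeds $D_{i'}$, so by $(*)$ no later job adds to it. The deviation thus costs $D_{i'}+p_{i',j}\le c_j$. The equilibrium move costs at least $L_i(u)+p_{i,j}\ge D_i+p_{i,j}\ge c_j$. All these inequalities must be equalities, which proves $(*)$.
\qed
\end{proof}

\paragraph{The walk of a level.}
Put $w=\lceil n^{1/7}\rceil$. A \emph{level} is a number $z\in(\nm{\bD},\nm{\bF}]$. A node $v$ is \emph{live} for $z$ if
\[
\nm{\bL(v)}<z\le\nm{\bF(v)}.
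\]
The root is live and no leaf is. The \emph{walk} of $z$ starts at the root and repeats the following step from its current live node $v$.

On the equilibrium path from $v$, let $j^*$ be the first job whose move brings a machine to load at least $z$, and let $i^*$ be that machine.
\begin{itemize}
\item If $j^*$ is among the first $w$ jobs of the path, the step is \emph{short}. Let $j$ be the first job of the path that chooses $i^*$.
\item Otherwise the step is \emph{long}. Let $j=j^*$.
\end{itemize}
Follow the path to the node $u$ at which $j$ moves, and send $j$ home, reaching $u'$.

All loads at $u$ are below $z$, and the equilibrium cost of $j$ is at least $z$. By \eqref{eq:dev}, $\nm{\bF(u')}\ge z$. So either $u'$ is live and becomes the next node of the walk, or
\begin{equation}\label{eq:stop}
L_{h_j}(u)<z\le L_{h_j}(u)+p_j,
\end{equation}
in which case the walk stops. Every step increases the depth, so every walk stops.

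An initial part of a walk is determined by the set of jobs sent home, since all other jobs follow the equilibrium. By \eqref{eq:stop}, the levels with the same complete walk lie in an interval of length at most $P$. This already gives
\begin{equation}\label{eq:trivial}
\lambda(n)\le2^n.
\end{equation}
Applying the definition of $\lambda$ to the subgame at a node $v$ of depth $d$, we also see that all levels for which $v$ is live lie in
\begin{equation}\label{eq:interval}
I(v)=\bigl(\nm{\bL(v)},\ \nm{\bL(v)}+\lambda(n-d)P\bigr].
\end{equation}

\paragraph{Width and rank.}
A machine is \emph{rising} at $v$ if its load exceeds $\nm{\bL(v)}$ after the first $w$ jobs of the equilibrium path from $v$, or at the end of that path if it is shorter. The \emph{width} of $v$ is the number of rising machines. A short step from $v$ is determined by $i^*$, which is rising. Hence the number of different short steps from $v$ is at most its width.

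The \emph{rank} of a level is the largest $K\in[2:6]$ such that some live node of its walk has width at least $K$ and depth at least $n^{1/K}$. If there is no such $K$, the rank is~$1$. Thus, for a level of rank $K\le5$, every live node of the walk at depth at least $n^{1/(K+1)}$ has width at most $K$.

Small width means that there are few walks, while large width means that many machines share the jobs. The next two lemmas balance these effects. All $o(\cdot)$ terms refer to $n\to\infty$ and are uniform in the game, in $m$, and in the stated range of $d$.

\begin{lemma}\label{lem:count}
Let $K\in[5]$, $n^{1/K}\le d\le n$ and $t\ge0$. Consider the initial parts of walks of levels of rank $K$ that have at most $t$ steps and send home only jobs in $[d]$. There are at most $2^{o(d)}K^t$ of them.
\end{lemma}
\begin{proof}
Let $\tau=n^{1/(K+1)}$. The steps that start at depth less than $\tau$ send home a set of jobs with indices less than $\tau$ and at most one further job. This gives at most $2^\tau(n+1)$ possibilities.

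The remaining steps start at nodes of width at most $K$. We describe them by three pieces of data.
\begin{itemize}
\item Their number, with at most $n+1$ possibilities.
\item For each long step, its position in the walk and the job sent home. A long step increases the depth by more than $w$, so there are at most $d/w$ long steps and at most $(n^2+1)^{d/w}$ possibilities.
\item For each short step, one of at most $K$ rising machines, with at most $K^t$ possibilities in total.
\end{itemize}
Finally, $2^\tau(n+1)^2(n^2+1)^{d/w}=2^{o(d)}$, because $\tau\le d\,n^{-1/30}$, $d\ge n^{1/5}$ and $w\ge n^{1/7}$.
\qed
\end{proof}

\begin{lemma}\label{lem:main}
$\lambda(n)=O(1.6199^n)$.
\end{lemma}
\begin{proof}
Put $\theta=0.187$ and $\gamma_0=1.6198$. We use the standard estimate that $[d]$ has at most $e^{H(\theta)d}$ subsets of size at most $\theta d$, where $H(\theta)=-\theta\ln\theta-(1-\theta)\ln(1-\theta)$. Direct evaluation gives $\ln\gamma_0>0.4823$ and
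\begin{equation}\label{eq:numbers}
H(\theta)<0.4819,\qquad \max_{2\le K\le5}(1-K\theta)\ln K=0.439\ln3<0.4823.
\end{equation}

By Lemma~\ref{lem:count} with $K=1$ and $d=t=n$, the levels of rank~$1$ have $2^{o(n)}$ different walks. They are therefore covered by intervals of total length $2^{o(n)}P$.

Now let $z$ have rank $K\ge2$. Choose a live node $v$ of its walk with width at least $K$ and depth $d\ge n^{1/K}$, and choose $K$ rising machines at $v$. Let $J\subseteq[d]$ be the set of jobs sent home on the way to $v$. For each chosen machine $i$, let $S_i$ be the set of jobs in $[d]\setminus J$ that are on $i$ at $v$. The set $J$ and the $K$ sets $S_i$ are pairwise disjoint. For fixed $K$ and $d$, we cover the possible levels in two cases.

\paragraph{Case 1: $|S_i|>\theta d$ for all $K$ chosen machines.}
Since $6\theta>1$, we have $K\le5$. The walk reaches $v$ in $|J|\le(1-K\theta)d$ steps. By Lemma~\ref{lem:count} and \eqref{eq:numbers}, there are at most $2^{o(d)}\gamma_0^d$ possibilities for $v$. Each confines $z$ to the interval $I(v)$ of length $\lambda(n-d)P$.

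\paragraph{Case 2: $|S_i|\le\theta d$ for some chosen machine $i$.}
Let $X$ be the load of $i$ after the first $w$ jobs of the equilibrium path from $v$, or at its end if it is shorter. Since $i$ is rising, $\nm{\bL(v)}<X\le\nm{\bF(v)}$. Thus $X$ and $z$ both lie in $I(v)$, and
\[
|z-X|\le\lambda(n-d)P.
\]
If $i\notin U$, then $X\in\{c_1,\dots,c_n\}$ by Lemma~\ref{lem:few}, because one of these equilibrium moves added positive load to $i$. If $i\in U$, then for some $S'\subseteq[d+1:d+w]$,
\[
0\le X-D_i-\sum_{j\in S_i\cup S'}p_{i,j}\le P,
\]
since the jobs in $J$ contribute at most $P$. There are at most $n^2e^{H(\theta)d}2^w$ triples $(i,S_i,S')$. As $d\ge n^{1/6}$, we have $n^22^w=2^{o(d)}$. So $z$ lies in one of at most $2^{o(d)}\gamma_0^d$ intervals of length $(2\lambda(n-d)+1)P$.

\medskip
Every level has now been covered. Adding the lengths over all $K$ and $d$ gives
\[
\nm{\bF}-\nm{\bD}\le P\Bigl(2^{o(n)}+\sum_{n^{1/6}\le d\le n}2^{o(d)}\gamma_0^d\,\bigl(\lambda(n-d)+1\bigr)\Bigr).
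\]
Let $\gamma=1.6199$. Choose $n_0$ so that, for all $n\ge n_0$, the term $2^{o(n)}$ is at most $\gamma^n/2$ and
\[
\sum_{n^{1/6}\le d\le n}2^{o(d)}(\gamma_0/\gamma)^d\le\tfrac14 .
\]
We prove $\lambda(n)\le C\gamma^n$ with $C=2^{n_0}$ by induction on $n$. For $n<n_0$ use \eqref{eq:trivial}. For $n\ge n_0$, games with fewer than $n$ jobs are covered by the induction hypothesis. For games with $n$ jobs it gives $\lambda(n-d)+1\le2C\gamma^{n-d}$, so the factor multiplying $P$ above is at most $\gamma^n/2+C\gamma^n/2\le C\gamma^n$.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
For $m$ unrelated machines and $n$ players with $k$-lookahead,
\[
\SPoA=O\bigl(\min\{m,n\}\cdot1.62^k\bigr),
\]
with an absolute implied constant. For perfectly rational players, $\SPoA=O(1.62^n)$.
\end{theorem}
\begin{proof}
Combine Lemmas~\ref{lem:window} and~\ref{lem:main}, noting that $(k+1)\,1.6199^{k+1}=O(1.62^k)$. For perfect rationality, \eqref{eq:opt} gives $\SPoA\le n\lambda(n)=O(1.62^n)$.
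\qed
\end{proof}

\section{A lower bound for players with $k$-lookahead}\label{sec:lower}

We construct a bad game on two machines and then chain copies of it across $m$ machines.

\paragraph{Additional notation.}
For a positive integer $r$, let $a(r)$ be a job with processing times $(r,0)$ and $b(r)$ a job with processing times $(0,r)$. Such a job \emph{moves} if it takes the machine where it has size $r$, and \emph{stays} otherwise. Let $\mathsf u$ be the job $(1,1)$. Sequences of jobs are written in order of play. Define
\[
\cT_{-1}=\mathsf u,\qquad\cT_r=a(2^r)\,b(2^r)\,\cT_{r-1}\quad(r\ge0).
\]
Fix $s\ge0$ and $T=2^{s+1}$. The \emph{state} $(x,y)\in\mathbb Z^2$ stands for the loads $(T-x,T-y)$. Adding a constant to both loads does not affect equilibria, so we allow all integer states.

For a given sequence of jobs, write $(x,y)\to(x',y')$ if some SPE from state $(x,y)$ ends in state $(x',y')$. A state \emph{threatens} machine $i$ if some SPE from it ends with load at least $T$ on machine $i$. We use two rules.
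\begin{itemize}
\item[(R1)] Choose any SPE in each of the two subgames after the first job. Letting this job take the cheaper branch, or either branch in a tie, gives an SPE.
\item[(R2)] Consequently, if both successor states threaten machine $i$, so does the current state.
\end{itemize}

\begin{lemma}\label{lem:tail}
Consider any sequence of jobs of types $a$ and $b$ followed by $\cT_s$. The following statements hold, also with the machines exchanged.
\begin{enumerate}
\item[(i)] Every state with $x\le0$ and $y\le T$ threatens machine~2.
\item[(ii)] $(0,y)\to(0,0)$ for $1\le y\le T$.
\item[(iii)] $(0,2^{r+1})\to(0,2^r)$ for $0\le r\le s$.
\item[(iv)] $(1,1)\to(1,0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The order of $a(2^r)$ and $b(2^r)$ within $\cT_r$ plays no role below, so it suffices to treat one orientation. We first show by induction on $r\ge-1$ that, for the sequence $\cT_r$,
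\begin{equation}\label{eq:fill}
(0,y)\to(0,\max\{0,y-2^{r+1}\})\qquad(y\ge1).
\end{equation}
For $r=-1$, the job $\mathsf u$ takes machine~2. For $r\ge0$, let $a(2^r)$ stay: it pays at most $T$, and moving costs more. If $y>2^r$, let $b(2^r)$ move: it pays at most $T$, and staying costs at least $T$. If $y\le2^r$, let it stay: it pays $T$, and moving costs at least $T$. The induction hypothesis gives \eqref{eq:fill}.

By translating \eqref{eq:fill}, every state with $x\le0$ and $y\le2^{r+1}$ threatens machine~2 for $\cT_r$; the case $y\le0$ is trivial. This set of states is closed under decreasing a coordinate. By (R2), the same statement holds for every sequence ending in $\cT_r$. This proves (i).

For (ii), apply \eqref{eq:fill} to $\cT_s$. For (iii), apply it to $\cT_{r-1}$. In both cases let all earlier jobs stay. An $a$-job then pays at most $T$ and would pay more by moving. A $b$-job pays $T$, and its move would lead to a state that threatens machine~2 by the preceding paragraph. Indeed, in (iii) the job $b(2^r)$ of $\cT_r$ would lead to $(0,2^r)$, and every earlier $b$-job is followed by all of $\cT_r$.

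For (iv), let all jobs before $\mathsf u$ stay, and let $\mathsf u$ take machine~2. Every job pays at most $T$, and every deviation costs at least $T$.
\qed
\end{proof}

Let $\delta\le c$ be powers of two. A sequence is \emph{$(\delta,c)$-ready for machine~2} if the following hold for states whose coordinates are multiples of $\delta$.
\begin{itemize}
\item[(a)] Every state with $x\le2\delta$ and $y\le c$ threatens machine~2.
\item[(b)] $(2\delta,y)\to(\delta,0)$ for $\delta\le y\le c$.
\end{itemize}
Readiness for machine~1 is defined by exchanging the machines.

\begin{lemma}\label{lem:run}
Let $\cI$ consist of jobs of types $a$ and $b$ followed by $\cT_s$. Suppose that $\cI$ is $(\delta,c)$-ready for machine~2, where $c\in\{2\delta,4\delta\}$ and $4\delta\le T$. Then $a(2\delta)\,a(\delta)\,a(\delta)\,\cI$ is $(c/2,4\delta)$-ready for machine~1. The same holds with the machines exchanged.
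\end{lemma}
\begin{proof}
All coordinates in this proof are multiples of $\delta$. Let $\cI_t$ consist of $t$ jobs $a(\delta)$ followed by $\cI$. We claim that, for $\cI_t$:
\begin{itemize}
\item every state with $x\le(2+t)\delta$ and $y\le c$ threatens machine~2;
\item $((2+t)\delta,y)\to(\delta,0)$ for $\delta\le y\le c$.
\end{itemize}
For $t=0$ this is the hypothesis. For $t\ge1$, let the first job move from $((2+t)\delta,y)$. By induction, play can end in $(\delta,0)$, where this job pays $T-\delta$. If it stays, the state measured from $T-\delta$ instead of $T$ is $((1+t)\delta,y-\delta)$. By induction, staying can therefore cost at least $T-\delta$, and (R1) gives the second statement. The first follows from the second if $x=(2+t)\delta$ and $y\ge\delta$. It follows from (R2) if $x\le(1+t)\delta$, and it is trivial if $y\le0$.

Now consider $a(2\delta)\cI_2$ from a state with $\delta\le x\le4\delta$ and $\delta\le y\le c$. Let each of the first three jobs move exactly when its size is at most the current first coordinate. This leads to $(0,y)$. Continue with any SPE of $\cI$ that ends in a state $(0,y')$ with $y'\ge0$.

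We check that this play is an equilibrium outcome. Each of the three jobs that stays pays at most $T$ and would pay more than $T$ by moving. Each one that moves pays $T$. At the turns of the three jobs, the first coordinate is at most $4\delta$, $2\delta$ and $\delta$, respectively. By the claim for $t=2,1,0$, staying leaves a state that threatens machine~2. So (R1) applies to all three jobs.

Lemma~\ref{lem:tail}(ii) allows $y'=0$, so all these states threaten machine~1. States with $x\le0$ do so trivially, and states with $y\le0$ and $x\le4\delta$ do so by Lemma~\ref{lem:tail}(i). For $y=c$, Lemma~\ref{lem:tail}(iii) allows $y'=c/2$, which gives $(x,c)\to(0,c/2)$. These are the two conditions for readiness.
\qed
\end{proof}

\begin{lemma}\label{lem:block}
For every $s\ge0$ there is a sequence of $8s+5$ jobs of types $a$ and $b$, followed by $\mathsf u$, with an SPE that leads from empty machines to the loads $(2^s,2^{s+1})$.
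\end{lemma}
\begin{proof}
We first show that $a(1)\,b(1)\,b(1)\,\cT_s$ is $(1,2)$-ready for machine~2, adding one job at a time.

For $b(1)\cT_s$ we have $(1,2)\to(0,1)$. The first job moves, Lemma~\ref{lem:tail}(iv) is applied with the machines exchanged, and the job pays $T-1$. Staying costs at least as much.

For $b(1)b(1)\cT_s$ we have $(1,2)\to(1,0)$. The first job moves and pays $T$ by Lemma~\ref{lem:tail}(iv), while staying can cost $T$ by the previous step. Also $(1,1)\to(1,0)$. Together with Lemma~\ref{lem:tail}(i), this shows that every state with $x\le1$ and $y\le2$ threatens machine~2.

Finally, prepend $a(1)$. From $(2,y)$ with $y\in\{1,2\}$, this job can move and end in $(1,0)$, paying $T-1$. Staying can cost at least $T-1$, because $(1,y-1)$ threatens machine~2. This proves (b), and (a) follows from (b) and (R2).

Two applications of Lemma~\ref{lem:run} turn a sequence that is $(\delta,2\delta)$-ready for machine~2 first into one that is $(\delta,4\delta)$-ready for machine~1, and then into one that is $(2\delta,4\delta)$-ready for machine~2. Do this for $\delta=1,2,\dots,2^{s-1}$. The result is $(T/2,T)$-ready for machine~2, so $(T,T)\to(T/2,0)$, as required. It has $6s+3+(2s+3)=8s+6$ jobs.
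\qed
\end{proof}

This game has $OPT=1$. For $s=6$ it is the example with $54$ jobs and ratio $128$ mentioned in the introduction.

\begin{theorem}\label{thm:lower}
Let $m\ge2$ and $0\le k<n$. If $n\ge(m-1)(3k+2)$, then players with $k$-lookahead have
\[
\SPoA\ge(m-1)\,2^{\lfloor(k+3)/8\rfloor}+1.
\]
For all $n>k$, $\SPoA=\Omega\bigl(\min\{m,n\}\,2^{k/8}/(k+1)\bigr)$. Hence $\SPoA=\min\{m,n\}\cdot2^{\Theta(k)}$, up to absolute constant factors, for all $m\ge2$ and $1\le k<n$.
\end{theorem}
\begin{proof}
Let $T=2^{\lfloor(k+3)/8\rfloor}$. For $k\ge5$, let $G$ be the sequence of Lemma~\ref{lem:block} with $s=\lfloor(k-5)/8\rfloor$. For $k\le4$, let $G$ be the single job $\mathsf u$. In both cases $G$ has at most $k+1$ jobs and an SPE that, from equal loads, raises its second machine by $T$.

For $1\le q\le m-1$, form an instance from the following pieces, in this order.
\begin{enumerate}
\item A copy of $G$ on machines $1$ and $2$.
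\item For $i=2,\dots,q$: a \emph{bridge} job with size $0$ on machine $i$ and size $(i-1)T$ on machine $i+1$, and then a copy of $G$ on machines $i$ and $i+1$.
\item A job with size $1$ on machine $q+1$.
\end{enumerate}
All unspecified processing times exceed the sum of all specified ones, so they are never chosen. Between consecutive pieces insert $k$ \emph{null} jobs, which have size $0$ everywhere. The instance has at most $q(3k+2)$ jobs and can be padded with further null jobs.

The window of a job in a piece consists of the rest of that piece and null jobs. Hence each copy of $G$ can be played according to its SPE. When the bridge for $i$ arrives, machine $i$ has load $(i-1)T$ and machine $i+1$ is empty. The bridge is indifferent, and we let it take machine $i+1$. The following copy of $G$ raises that machine to $iT$. The final makespan is therefore at least $qT+1$.

On the other hand, $OPT=1$. Place the job $\mathsf u$ of the $i$th copy on machine $i$, the job of the last piece on machine $q+1$, and every other job on a machine where it has size zero.

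Taking $q=m-1$ gives the first bound. For the second, take $q=\min\{m-1,\lfloor n/(3k+2)\rfloor\}$ if this is positive, and a single copy of $G$ otherwise. The last assertion follows by combining this with Theorem~\ref{thm:main}.
\qed
\end{proof}

\section{Conclusion}

The inefficiency caused by $k$-lookahead is linear in the number of machines and exponential in $k$, with a base strictly below two. The base lies between $2^{1/8}$ and $1.62$ in general, and between $2^{1/8}$ and $\sqrt2$ on two machines. Its exact value remains open, as does the question of whether it depends on the number of machines. The constant in Theorem~\ref{thm:main} is large, so that result is asymptotic in $k$. It would also be interesting to prove the lower bound of Theorem~\ref{thm:lower} for instances without ties.

\begin{thebibliography}{9}

\bibitem[Aspnes et~al.(1997)]{Aspnes}
Aspnes, J., Azar, Y., Fiat, A., Plotkin, S., and Waarts, O. (1997).
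On-line routing of virtual circuits with applications to load balancing and machine scheduling.
\emph{Journal of the ACM}, 44(3).

\bibitem[Bil\`o et~al.(2017)]{Bilo17}
Bil\`o, V., Fanelli, A., and Moscardelli, L. (2017).
On lookahead equilibria in congestion games.
\emph{Mathematical Structures in Computer Science}, 27(2).

\bibitem[Bil\`o et~al.(2015)]{Bilo15}
Bil\`o, V., Flammini, M., Monaco, G., and Moscardelli, L. (2015).
Some anomalies of farsighted strategic behavior.
\emph{Theory of Computing Systems}, 56(1).

\bibitem[Chen et~al.(2020)]{CGMMP}
Chen, C., Giessler, P., Mamageishvili, A., Mihal\'ak, M., and Penna, P. (2020).
Sequential solutions in machine scheduling games.
In \emph{WINE 2020}. arXiv:1611.04159.

\bibitem[Chen and Xu(2020)]{ChenXu}
Chen, C. and Xu, Y. (2020).
The curse of rationality in sequential scheduling games.
In \emph{WINE 2020}. arXiv:2009.03634.

\bibitem[Groenland and Sch\"afer(2018)]{Groenland}
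Groenland, C. and Sch\"afer, G. (2018).
The curse of ties in congestion games with limited lookahead.
arXiv:1804.07107.

\bibitem[Hassin and Yovel(2015)]{Hassin}
Hassin, R. and Yovel, U. (2015).
Sequential scheduling on identical machines.
\emph{Operations Research Letters}, 43(5).

\bibitem[Mirrokni et~al.(2012)]{Mirrokni}
Mirrokni, V., Thain, N., and Vetta, A. (2012).
On the implications of lookahead search in game playing.
arXiv:1202.4134.

\bibitem[Paes Leme et~al.(2012)]{Leme}
Paes Leme, R., Syrgkanis, V., and Tardos, \'E. (2012).
The curse of simultaneity.
In \emph{ITCS 2012}, pages 60--67.

\end{thebibliography}

\end{document}
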